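\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Om}{\Omega_\delta}
\newcommand{\Hd}{H_\delta}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expect}{\mathbb{E}}

\title{Critical percolation: a short proof of the Hongler--Smirnov theorem on the expected number of clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hongler and Smirnov proved that an observable counting the crossing clusters of critical site percolation on the triangular lattice converges to a conformal map onto a strip. We give a simpler proof. The observable turns out to equal, up to a constant, the mean of an elementary weight in a loop model with one disorder and free boundary conditions. Its discrete analyticity is then exact, and comes down to the fact that three explicit numbers form an equilateral triangle.
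\end{abstract}

\section{Introduction}

Among Cardy's predictions for planar critical percolation are a formula for the probability that a conformal rectangle is crossed \cite{Cardy}, and a formula for the expected number of clusters that cross it \cite{Cardy2}. For site percolation on the triangular lattice the first was proved by Smirnov \cite{Smirnov}. The second was obtained by Hongler and Smirnov \cite{HS}, from their theorem that a combination $\Hd$ of four observables converges to a conformal map onto a strip.

The proof in \cite{HS}, the only one we know of, expands six discrete derivatives into multi-arm events and matches these by recoloring regions bounded by extremal paths. A summation by parts with error terms then gives Morera's condition, and the boundary values need an argument of their own.

In this paper we replace these steps by one exact identity. Up to a constant, $\Hd(z)$ is the mean of
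\[
\tfrac12\big(\#\{\text{crossings left of }z\}-\#\{\text{crossings right of }z\}\big)\pm\tfrac{\sqrt3}{4}i
\]
over the loop configurations in which one strand starts at $z$. The sign records on which boundary arc this strand ends. The boundary values can be read off from the identity, and the discrete contour integrals of $\Hd$ vanish exactly. From percolation theory we use only the Russo--Seymour--Welsh (RSW) and van den Berg--Kesten (BK) inequalities. No earlier result on conformal invariance is needed.

The method comes from the proof of Cardy's crossing formula by Khristoforov and Smirnov \cite{KS}, see also \cite{KSS}. Configurations with a disorder at a mid-edge, their modification along a path, and their grouping in triples around a vertex are all taken from \cite{KS}, where there are three further disorders on the boundary. What we add is the free boundary, the weight above, and the identification of its mean with $\Hd$. The compactness and uniqueness arguments are the standard ones of \cite{Smirnov,HS}.

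\section{Notation and Setup}

\subsection{Graph and Model}

Let $\Omega$ be a Jordan domain with distinct boundary points $l$ and $r$. Going counterclockwise, call $d$ the arc from $l$ to $r$ and $u$ the arc from $r$ to $l$. Fix $w\in u\setminus\{l,r\}$. In a honeycomb lattice of side $\delta$ and fixed directions, let $\Om$ be the largest connected union of closed hexagons contained in $\Omega$. This is a polygon. We keep the letters $l,r,w$ for the nearest vertices of $\partial\Om$, and $u,d$ for the corresponding closed arcs.

Besides the convergence of the marked points, we need one standard property of this discretization:
\begin{equation}\label{psi}
\text{there are homeomorphisms }\psi_\delta:\bar\Omega\to\Om\text{ tending uniformly to the identity.}
\end{equation}
Indeed, the polygons exhaust $\Omega$. Each point of $\partial\Om$ is joined to $\partial\Omega$ by an exterior segment of length at most $2\delta$, so their complements are uniformly locally connected. Under these conditions the normalized Riemann maps $\phi_\delta$ onto $\Om$ converge uniformly on the closed disc to the Riemann map $\phi$ onto $\Omega$ \cite[Corollary 2.4]{Pommerenke}. We take $\psi_\delta=\phi_\delta\circ\phi^{-1}$.

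The hexagons of $\Om$ are independently white or black with probability $\frac12$. A \emph{cluster} is a maximal connected union of hexagons of one color. It \emph{touches} an arc if it has an edge on that arc, and it is \emph{crossing} if it touches both $u$ and $d$.

A \emph{chord} is a simple path of hexagons, drawn as the polygonal line through their centers and prolonged at its two ends to the midpoints of two distinct boundary edges. It divides $\Om$ into two closed \emph{sides}. A chord from $u$ to $d$ has a left side, containing $l$, and a right side, containing $r$. A chord from $u$ to $u$, or from $d$ to $d$, \emph{encloses} the side containing neither $l$ nor $r$. A chord is white, or monochromatic, if its hexagons are.

\subsection{Observables}

For a point $z\in\Om$ we consider:
\begin{itemize}
\item $n^l(z)$, the number of white clusters containing a chord from $u$ to $d$ that has $z$ on its right side;
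\item $n^r(z)$, the same number with ``left'' in place of ``right'';
\item $Q^u(z)$, the event that $z$ is enclosed by a white chord from $d$ to $d$ whose cluster touches $u$;
\item $Q^d(z)$, the same event with $u$ and $d$ exchanged.
\end{itemize}
The observables are
\begin{align*}
\Hd^l(z)&=\Expect[n^l(z)-n^l(w)], & \Hd^u(z)&=\Prob[Q^u(z)],\\
\Hd^r(z)&=\Expect[n^r(w)-n^r(z)], & \Hd^d(z)&=\Prob[Q^d(z)].
\end{align*}

\begin{remark}
At vertices these are the observables of \cite{HS}. A crossing cluster counts in $n^l(z)$ exactly when its \emph{left boundary}, that is, its left-most chord from $u$ to $d$, has $z$ on its right. So $n^l(z)-n^l(w)$ is the signed number of left boundaries passing between $w$ and $z$, and likewise for right boundaries. Separation by a simple path is phrased in \cite{HS} in terms of closed hexagons. We understand it, as the proofs there do, as separation by the curve that the path traces: brushing the boundary does not cut off a further piece of the domain.
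\end{remark}

\section{Conformal invariance and main result}

Put $\Hd=\Hd^l+\Hd^r-\frac{\sqrt3}{2}i\,(\Hd^u-\Hd^d)$. Let $h$ be the conformal map from $\Omega$ onto the strip $\{|\mathrm{Im}\,\zeta|<\sqrt3/4\}$ that sends $l$ to its left end, $r$ to its right end, and $w$ to $\frac{\sqrt3}{4}i$.

\begin{theorem}[Hongler--Smirnov]\label{main}
As $\delta\to0$, the functions $\Hd$ converge to $h$ uniformly on compact subsets of $\bar\Omega\setminus\{l,r\}$.
\end{theorem}

Here $\Hd$ is carried to $\bar\Omega$ by $\psi_\delta$. An equivalent statement is that $\Hd(z_\delta)\to h(z)$ whenever $z_\delta\in\Om$ tends to $z\in\bar\Omega\setminus\{l,r\}$. The theorem therefore also holds for any interpolation of the values at nearby vertices, such as that of \cite{HS}.

If $\varphi$ maps $\Omega$ conformally onto the upper half-plane and sends $l,r,w$ to $0,\infty,-1$, then $h=\frac{\sqrt3}{2\pi}\log\varphi-\frac{\sqrt3}{4}i$. For $z\in u$ this gives the logarithm in the expected number of clusters crossing a rectangle. Our proof also determines the two terms of the imaginary part separately.

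\begin{corollary}\label{harm}
For $z\in\Omega$, the probabilities $\Hd^d(z)$ and $\Hd^u(z)$ converge to one half of the harmonic measures of $u$ and of $d$ respectively, seen from $z$.
\end{corollary}

This is a lattice counterpart of the fact that whole-plane $SLE_6$ leaves a domain according to harmonic measure \cite{LSW}.

\section{Outline of the proof}

Section \ref{sec:comp} shows that every sequence $\delta\to0$ has a subsequence along which $\Hd$ converges locally uniformly on $\bar\Omega\setminus\{l,r\}$ to a continuous function $g$. Section \ref{sec:loop} establishes the loop representation of $\Hd$. From it we deduce two properties of $g$:
\begin{itemize}
\item $\mathrm{Im}\,g$ is bounded, equals $\frac{\sqrt3}{4}$ on $u$ and $-\frac{\sqrt3}{4}$ on $d$, and $\mathrm{Re}\,g(w)=0$ (Section \ref{sec:bc});
\item $g$ is analytic in $\Omega$ (Section \ref{sec:an}).
\end{itemize}
Thus $\mathrm{Im}(g-h)$ is a bounded harmonic function that vanishes on the boundary except at two points, so it is zero. Then $g-h$ is a real constant, and it vanishes at $w$. Every subsequential limit is $h$, which proves Theorem \ref{main}.

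\section{Precompactness}\label{sec:comp}

We use two classical inequalities, see \cite{BR,Grimmett}.
\begin{itemize}
\item (RSW) There are $C,\alpha>0$ such that, for $\delta\le\rho<R$, a white path joins two given concentric circles of radii $\rho$ and $R$ with probability at most $C(\rho/R)^\alpha$.
\item (BK) If an increasing event has probability $p$, then it occurs on $k$ disjoint sets of hexagons with probability at most $p^k$.
\end{itemize}
Given $z\in\bar\Omega$, a neighborhood $V$ of $z$ in $\bar\Omega$ and $\varepsilon>0$, RSW and \eqref{psi} provide a connected neighborhood $U$ of $z$ such that, for all small $\delta$,
\begin{equation}\label{arm}
\Prob\big[\text{a white cluster meets both }\psi_\delta(U)\text{ and }\psi_\delta(\bar\Omega\setminus V)\big]\le\varepsilon .
\end{equation}

\begin{proposition}\label{comp}
Every sequence $\delta\to0$ has a subsequence along which $\Hd^l,\Hd^r,\Hd^u,\Hd^d$ converge locally uniformly on $\bar\Omega\setminus\{l,r\}$ to continuous functions.
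\end{proposition}

\begin{proof}
Let $z\ne l,r$ and $\varepsilon<\frac12$. Choose $V$ with closure disjoint from $u$ or from $d$, and take $U$ as in \eqref{arm}. Let $M$ be the number of white crossing clusters that meet $\psi_\delta(U)$. For small $\delta$ we have $\Prob[M\ge1]\le\varepsilon$. Distinct clusters are disjoint, so BK gives $\Prob[M\ge k]\le\varepsilon^k$, and $\Expect M\le2\varepsilon$.

All chords in the definitions lie in white crossing clusters, and a chord that misses the connected set $\psi_\delta(U)$ leaves it on one side. So $n^l$, $n^r$ and the indicators of $Q^u$, $Q^d$ oscillate by at most $M$ on $\psi_\delta(U)$. The four observables therefore oscillate there by at most $2\varepsilon$: they are equicontinuous as $\delta\to0$. They are bounded at $w$, hence locally bounded on the connected set $\bar\Omega\setminus\{l,r\}$. The Arzel\`a--Ascoli argument applies.
\end{proof}

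\begin{lemma}\label{corner}
It suffices to prove Theorem \ref{main} and Corollary \ref{harm} when each of the vertices $l,r$ belongs to only one hexagon of $\Om$.
\end{lemma}

\begin{proof}
One of any six consecutive boundary vertices belongs to only one hexagon, since otherwise $\partial\Om$ would close up around an exterior hexagon. So we need to move $l$ and $r$ by at most five edges. This can change the contributions only of the at most ten clusters containing these edges. By \eqref{arm}, with probability tending to $1$ the white ones among them stay in arbitrarily small neighborhoods of $l$ or $r$. Each of their chords then has $z$, $w$ and one of $l,r$ on the same side, and contributes to none of the observables at $z$. So the observables change by $o(1)$, locally uniformly.
\end{proof}

We assume this position of $l$ and $r$ from now on.

\section{Loop representation}\label{sec:loop}

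\subsection{Configurations with a disorder}

Let $\Gamma$ be the union of the edges of the hexagons of $\Om$. A vertex or edge is \emph{inner} if it is not contained in $\partial\Om$. A \emph{mid-edge} is the midpoint of an inner edge. A boundary vertex lies on at most one inner edge, and $l,r$ lie on none.

Let $\Xi$ be the set of unions of inner edges that have even degree at every inner vertex. No condition is imposed on the boundary. The edges between hexagons of different colors form an element $\xi\in\Xi$. As $\Om$ is simply connected, every element arises from exactly two colorings, so $\xi$ is uniform on $\Xi$ under $\Prob$.

The components of $\xi$ are called \emph{interfaces}. They are simple loops and simple paths with both ends on the boundary; a path from $u$ to $d$ is a \emph{crossing}. A hexagon that meets an interface has an edge on it, and the hexagons along one side of an interface belong to one cluster. A monochromatic chord meets no interface.

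For a mid-edge $z$, let $\Xi_z$ be the set of unions of halves of inner edges that have degree one at $z$ and even degree at all other mid-edges and all inner vertices. Write $\Prob_z,\Expect_z$ for the uniform measure on $\Xi_z$ and its expectation. Besides loops and boundary-to-boundary paths, a configuration in $\Xi_z$ has one path from $z$ to the boundary, its \emph{tail}. Let $L$ and $R$ be the numbers of its crossings that pass to the left and to the right of $z$, and set
\[
X=\frac{L-R}{2}+
\begin{cases}
+\frac{\sqrt3}{4}i&\text{if the tail ends on }u,\\[2pt]
-\frac{\sqrt3}{4}i&\text{if the tail ends on }d.
\end{cases}
\]

\begin{proposition}[Loop representation]\label{rep}
For every mid-edge $z$,
\begin{align}
2\Hd^d(z)&=\Prob_z[\text{the tail ends on }u], & 2\Hd^u(z)&=\Prob_z[\text{the tail ends on }d],\label{im}\\
2\,\Expect[n^l(z)]&=1+\Expect_z[L], & 2\,\Expect[n^r(z)]&=1+\Expect_z[R].\label{re}
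\end{align}
Consequently $\Hd^u(z)+\Hd^d(z)=\frac12$, and $\Hd(z)=\Expect_z[X]+c_\delta$ with $c_\delta$ independent of $z$.
\end{proposition}

The proof uses a counting lemma and a topological lemma.

\begin{lemma}\label{switch}
Let $B\subset\partial\Om$, and let $S$ be a union of disjoint boundary-to-boundary paths of inner edges. Let $E$ be the event that $S\subset\xi$ and $\xi\cap\partial\Om\subset S\cup B$. If $z$ is joined to $B$ along inner edges by a path avoiding $S$, then $\Prob_z[E]=\Prob[E]$. Otherwise $\Prob_z[E]=0$.
\end{lemma}

\begin{proof}
The symmetric difference with such a simple path is a bijection from $\Xi$ to $\Xi_z$ that preserves $E$. Conversely, suppose $\xi\in\Xi_z$ satisfies $E$. All degrees in $\xi$ are at most two, so the paths of $S$ are components of $\xi$. The tail therefore avoids $S$ and ends in $B$.
\end{proof}

Recall planar duality \cite[Section 4.6]{Diestel}: in a connected plane graph, a set of edges is dual to a simple cycle if and only if it is the set of edges between two complementary nonempty connected sets of vertices. Chords are the cycles dual to $\Gamma$ that pass through the outer face. In particular,
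\begin{equation}\label{side}
\text{the part of $\Gamma$ on either side of a chord is connected.}
\end{equation}

\begin{lemma}\label{dual}
Fix a coloring. Let $S$ be a connected union of interfaces and boundary edges that meets $\partial\Om$ and contains every interface it meets. Let $A$ be a component of $\Gamma\setminus S$ containing a boundary vertex. Then there is a monochromatic chord, disjoint from $S$, with the vertices and mid-edges of $A$ on one side and $S$ on the other. All its hexagons meet $S$.
\end{lemma}

\begin{proof}
The vertices of $A$ form a connected set. So do the remaining vertices, because $S$ is connected and every component of $\Gamma\setminus S$ is attached to it. The edges between the two sets are thus dual to a simple cycle. Both sets contain boundary vertices, so this cycle is a chord. Each edge it crosses has one end in $A$ and the other in $S$, and hence lies on no interface. So consecutive hexagons of the chord have the same color, and each of them meets $S$.
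\end{proof}

\subsection{Proof of Proposition \ref{rep}}

Exchanging $(l,u)$ with $(r,d)$, we need only prove the first identity in each of \eqref{im} and \eqref{re}.

\begin{proof}[Proof of \eqref{im}]
Let $\xi^d$ be the union of the components of $\xi$ that meet $d$. The tail ends on $u$ exactly when $\xi^d$ consists of boundary-to-boundary paths. For such a value $S$ of $\xi^d$, the event $\{\xi^d=S\}$ is the event $E$ of Lemma \ref{switch} with $B=u$. Summing over $S$ gives
\[
\Prob_z[\text{the tail ends on }u]=\Prob\big[z\text{ is joined to }u\text{ in }\Gamma\setminus(d\cup\xi^d)\big].
\]
We claim that the event on the right is the disjoint union of $Q^d(z)$ and its version with the colors exchanged. Its probability is then $2\Hd^d(z)$.

If the event occurs, apply Lemma \ref{dual} to $d\cup\xi^d$ and the component of $z$. We get a monochromatic chord from $u$ to $u$ that encloses $z$. Each of its hexagons touches $d$ or borders an interface ending on $d$, so its cluster touches $d$.

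Conversely, a monochromatic chord from $u$ to $u$ misses the connected set $d\cup\xi^d$, which therefore lies outside the enclosed side. If the chord encloses $z$, then by \eqref{side} the point $z$ is joined to $u$ within that side.

Finally, a white and a black chord from $u$ to $u$ are disjoint. If both enclose $z$ they are nested, and the cluster of the inner one cannot touch $d$. So the union is disjoint.
\end{proof}

\begin{proof}[Proof of \eqref{re}]
For a crossing $\eta$ of $\xi$, let $K_\eta$ be the cluster along its right side. The map $\eta\mapsto K_\eta$ is a bijection onto the crossing clusters, of either color, that do not contain $l$. Indeed, $\eta$ starts at the point of $K_\eta\cap u$ nearest to $l$ along $u$, so the map is injective. For any crossing cluster $K\not\ni l$, an interface bordering $K$ starts at the corresponding point. It cannot end on $u$ nearer to $l$, by the choice of this point. Nor can it end on $u$ farther from $l$, since it would then separate $K$ from $d$. So it is a crossing, with $K$ on its right.

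Next, $K_\eta$ contains a chord from $u$ to $d$ with $z$ on its right side if and only if $z$ is joined to $r$ in $\Gamma\setminus\eta$. Such a chord has $\eta$ strictly on its left, so one direction follows from \eqref{side}. For the other, apply Lemma \ref{dual} to $\eta$ and the component of $r$. The resulting chord separates $r$ from both ends of $\eta$, so it runs from $u$ to $d$ on the right of $\eta$. It has $z$ on its right side. Its hexagons border $\eta$, so it lies in $K_\eta$.

The cluster containing $l$ always has a chord from $u$ to $d$ with $z$ on its right, namely the one-hexagon chord around $l$. Counting the clusters of both colors, we obtain
\[
2\,\Expect[n^l(z)]=1+\sum_\eta\Prob[\eta\subset\xi]\;\mathbf 1\{z\text{ is joined to }r\text{ in }\Gamma\setminus\eta\},
\]
where $\eta$ runs over the simple paths of inner edges from $u$ to $d$. The indicator says that $\eta$ passes to the left of $z$ and that $z$ is joined to $\partial\Om$ avoiding $\eta$. By Lemma \ref{switch} with $S=\eta$ and $B=\partial\Om$, the sum equals
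\[
\sum_{\eta\text{ left of }z}\Prob_z[\eta\subset\xi]=\Expect_z[L].\qedhere
\]
\end{proof}

\section{Boundary conditions}\label{sec:bc}

Let $g,g^u,g^d$ be the limits of $\Hd,\Hd^u,\Hd^d$ along a subsequence given by Proposition \ref{comp}. Clearly $\mathrm{Im}\,g=\frac{\sqrt3}{2}(g^d-g^u)$ is bounded, and $\mathrm{Re}\,g(w)=0$. A chord from $d$ to $d$ encloses no point of $u$, so $g^u=0$ on $u$. Likewise $g^d=0$ on $d$. By Proposition \ref{rep} and continuity, $g^u+g^d=\frac12$ everywhere. Hence $\mathrm{Im}\,g=\frac{\sqrt3}{4}$ on $u$ and $\mathrm{Im}\,g=-\frac{\sqrt3}{4}$ on $d$.

The same relation gives $g^d=\frac14+\frac1{\sqrt3}\mathrm{Im}\,g$ and $g^u=\frac14-\frac1{\sqrt3}\mathrm{Im}\,g$. So Corollary \ref{harm} follows once we know that $g=h$.

\section{Analyticity}\label{sec:an}

\subsection{Discrete Cauchy--Riemann equations}

\begin{proposition}\label{CR}
Let $z_1,z_2,z_3$ be the mid-edges around an inner vertex $v$, in counterclockwise order, and let $\tau=e^{2\pi i/3}$. Then
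\[
\sum_{k=1}^3\tau^k\Hd(z_k)=0.
\]
\end{proposition}

\begin{proof}
Let $\Xi_v$ be the set of unions of inner edges in which $v$ is the only inner vertex of odd degree. For $\xi\in\Xi_v$, let $\xi_k$ be its symmetric difference with the half-edge $[v,z_k]$. Each map $\xi\mapsto\xi_k$ is a bijection from $\Xi_v$ to $\Xi_{z_k}$. Since $\tau+\tau^2+\tau^3=0$, by Proposition \ref{rep} it suffices to show that
\begin{equation}\label{triple}
\sum_{k=1}^3\tau^kX(\xi_k)=0\qquad\text{for every }\xi\in\Xi_v .
\end{equation}

The components of $\xi$ not containing $v$ appear in every $\xi_k$, and have $z_k$ on the same side as $v$. They contribute the same amount $m$ to each $X(\xi_k)$. The component of $v$ reaches the boundary at one or at three points.

If it does so at one point, it is a path from $v$ to that point, possibly with a loop attached at $v$. All three tails end at that point and no further crossing appears. The three values $X(\xi_k)$ are equal, and \eqref{triple} holds.

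Otherwise it consists of three legs that meet only at $v$. They pass through $z_1,z_2,z_3$ and end at points $a_1,a_2,a_3$ in counterclockwise order. In $\xi_k$ the tail ends at $a_k$, and the other two legs form one interface. If all the $a_k$ lie on the same arc, the three values are again equal. If not, we may assume $a_1\in d$ and $a_2,a_3\in u$, since a cyclic relabeling multiplies the sum by a power of $\tau$, and exchanging $(l,u)$ with $(r,d)$ changes the sign of $X$. The boundary order is then $l,a_1,r,a_2,a_3$, see Figure \ref{fig}. The new interface is not a crossing in $\xi_1$. It is a crossing to the left of $z_2$ in $\xi_2$, and to the right of $z_3$ in $\xi_3$. Therefore
\[
X(\xi_1)=m-\tfrac{\sqrt3}{4}i,\qquad X(\xi_2)=m+\tfrac12+\tfrac{\sqrt3}{4}i,\qquad X(\xi_3)=m-\tfrac12+\tfrac{\sqrt3}{4}i .
\]
These are the vertices of an equilateral triangle, in counterclockwise order. Subtracting $X(\xi_1)$ from each, the sum in \eqref{triple} becomes $\tau^2e^{\pi i/3}+e^{2\pi i/3}=0$.
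\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \kk/\pp/\qq/\rr in {1/270/30/150,2/30/150/270,3/150/270/30}{
\begin{scope}[shift={(4*\kk,0)}]
\draw (0,0) circle (1.1);
\draw[very thick] (\qq:1.1)--(0,0)--(\rr:1.1);
\draw[very thick] (\pp:0.4)--(\pp:1.1);
\fill (\pp:0.4) circle (2.2pt);
\fill (0:1.1) circle (1pt);
\fill (180:1.1) circle (1pt);
\node at (180:1.3) {$l$};
\node at (0:1.3) {$r$};
\node at (270:1.35) {$a_1$};
\node at (30:1.4) {$a_2$};
\node at (150:1.4) {$a_3$};
\node at (0,-1.9) {$\xi_{\kk}$};
\end{scope}}
\end{tikzpicture}
\caption{The only case in which $X$ is not constant on a triple. The large dot is the disorder $z_k$.}\label{fig}
\end{figure}

\subsection{Morera's condition}

\begin{proposition}
Every subsequential limit $g$ is analytic in $\Omega$.
\end{proposition}

\begin{proof}
The centers of the three hexagons at an inner vertex $v$ form a triangle. Its sides have midpoints $z_k$, and as counterclockwise vectors they are proportional to $\tau^k$. So Proposition \ref{CR} says that the midpoint Riemann sum of $\Hd(z)\,dz$ around this triangle is zero.

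Let $T\subset\Omega$ be a closed triangle with sides in the same three directions, and approximate it by triangles $T_\delta$ tiled by these small ones. When the small Riemann sums are added the interior sides cancel, so the Riemann sum around $T_\delta$ is zero. By uniform convergence, $\oint_{\partial T}g\,dz=0$.

Such triangles suffice for Morera's theorem. Indeed, mollifications of $g$ have the same property, so by Green's formula their $\bar\partial$-derivatives vanish, and they converge to $g$ locally uniformly.
\end{proof}

This completes the proofs of Theorem \ref{main} and Corollary \ref{harm}.

\begin{remark}
The proof also gives convergence on compact subsets of $\Omega$ when uniformly bounded polygons $\Om$ converge to a simply connected $\Omega$ in the sense of Carath\'eodory. This means that $\phi_\delta\to\phi$ locally uniformly and that the marked points converge in these coordinates. One replaces $\bar\Omega$ by the prime end compactification, identified with the closed disc, and only \eqref{arm} has to be checked again.

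Let $U$ be a disc of small radius $\rho$ in these coordinates. By the length--area inequality, some concentric circle of radius between $\rho$ and $\sqrt\rho$ has an image under $\phi_\delta$ of length $O(|\log\rho|^{-1/2})$. A cluster as in \eqref{arm} meets this image. Its diameter is bounded below independently of $\rho$ and $\delta$, by the classical estimate $\operatorname{diam}\phi_\delta(E)\ge c\,|\phi_\delta'(0)|(\operatorname{diam}E)^2$ for connected $E$. So RSW gives \eqref{arm}. See \cite{Pommerenke} for this kind of estimate, and \cite{KS} for a similar reduction.
\end{remark}

\end{document}
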